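\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\title{Sharp covering bounds for unitary designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\it unitary $t$-design} is a finite weighted set of $d\times d$ unitary matrices with the same moments of order $t$ as the Haar measure. It is an {\it $\e$-net} if every unitary matrix is, up to a phase, within angle $\e$ of one of its points in the operator norm.

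We find the least $t$ for which every $t$-design is an $\e$-net. It is $(1+o(1))\frac{d^2}{4}\left(\frac{\pi}{\e}-1\right)$ as $d\to\infty$, uniformly in $\e\le\pi/2$. The best previous upper bound was of order $d^{5/2}/\e$, up to logarithmic factors. The same $t$ works for approximate designs with error $(c\e)^{d^2-1}$, and this error is optimal up to the constant $c$. For other conditions on the spectrum, the threshold is $d^2/4$ times a chi-square divergence.

The upper bound comes from the first Dirichlet eigenfunction of a ball in the unitary group. The lower bound comes from counting collisions of eigenvalues with Jensen's formula.
\end{abstract}

\section{Introduction}
Throughout, $d\ge2$ and $\mu$ is the Haar probability measure on the unitary group $U(d)$. The letters $c,C$ denote positive absolute constants, which may change from line to line.

A {\it unitary design} (\cite{DCEL,GAE}) is a finite substitute for $\mu$ which low-degree polynomials cannot tell apart from $\mu$.

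\begin{definition}
For a finitely supported probability measure $\nu$ on $U(d)$ and an integer $t\ge0$, let
$$
\delta_t(\nu)=\left\|\int U^{\otimes t}\otimes\bar U^{\otimes t}\,d(\nu-\mu)(U)\right\|,
$$
where the norm is the operator norm. We call $\nu$ a {\it $t$-design} if $\delta_t(\nu)=0$, and a {\it $\delta$-approximate $t$-design} if $\delta_t(\nu)\le\delta$.
\end{definition}

We ask how large $t$ has to be before a $t$-design is forced to come close to every point of the group. Let $\dist(U,V)$ be half the length of the shortest arc of the unit circle which contains the spectrum of $V^{-1}U$. This distance ignores phases, and it determines the two distances commonly used for quantum gates. Namely, if $\dist(U,V)=\e\le\pi/2$, then $\min_{|z|=1}\|U-zV\|=2\sin(\e/2)$, and the diamond distance between the two unitary channels is $2\sin\e$.

A measure $\nu$ is an {\it $\e$-net} if for each $V\in U(d)$ there is $U$ in the support of $\nu$ with $\dist(U,V)\le\e$. Let $T(d,\e)$ be the least $t$ for which every $t$-design is an $\e$-net.

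\begin{theorem}
\label{thm:main}
As $d\to\infty$, uniformly in $0<\e\le\pi/2$,
$$
T(d,\e)=(1+o(1))\cdot\frac{d^2}{4}\left(\frac{\pi}{\e}-1\right).
$$
The upper bound also holds for $\delta$-approximate designs with $\delta=(c\e)^{d^2-1}$.

\noindent Versions with error terms, valid for every $d$, are Theorems~\ref{thm:net} and~\ref{thm:hole}.
\end{theorem}

The problem was studied by Oszmaniec, Sawicki and Horodecki \cite{OSH}. Up to logarithmic factors, they showed that $t\approx d^{5/2}/\e$ and $\delta\approx(\e^{3/2}/d)^{d^2}$ suffice. They also showed that $T(d,\e)$ grows at least as $d^2$ for fixed $\e$, and at least as $1/\e$ for fixed $d$, leaving the exponent of $d$ open. S\l owik, Reardon-Smith and Sawicki \cite{SRS} relaxed the condition on $\delta$ to about $(\e/\sqrt d)^{d^2-1}$, with the same order of $t$. Brakerski and Yuen \cite{BY} showed that $t\approx d^2/\e^2$ gives a relaxed kind of net, under a much weaker approximation hypothesis.

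Our starting point is the idea of Eidelstein and Samorodnitsky \cite{ES}, who build on Friedman and Tillich \cite{FT}: the first Dirichlet eigenfunction of a domain is a witness that copies of the domain, placed at the points of a design, cover much of the space. The use of a square times a sign-changing factor to bound a covering radius goes back to Tiet\"av\"ainen \cite{T}; see also \cite{FL}. Nonnegative polynomials of degree $O(d^2/\e)$ which concentrate on a ball of radius $\e$ are implicit in the estimation protocols of Haah, Kothari, O'Donnell and Tang \cite{HKOT} and of He, Li and Yang \cite{HLY}. The latter paper also works explicitly with eigenangles. Our lower bound rests on an $L^1$ concentration inequality, of the type studied on the real line by Donoho and Logan \cite{DL}.

\subsection{Discussion}
Let $\Omega$ be the set of unitaries with all eigenangles in $(-\e,\e)$. Its first Dirichlet eigenfunction is a determinant of sines divided by the Weyl denominator, and the eigenvalue is $O(d^3/\e^2)$. A $t$-design, once its phases are randomized, annihilates the Laplace eigenfunctions with eigenvalues in $(0,4t^2/d)$. The argument of \cite{ES} therefore points to the order $d^2/\e$. However, it only covers a fraction of the group, and says nothing about any particular point.

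We keep the eigenfunction and use it differently. We measure its frequencies by polynomial degree, truncate it, and square it. This gives a covering with no exceptional set, and Section~\ref{sec:holes} shows that it loses nothing to first order.

\medskip
\noindent{\bf Consequences}:
\begin{itemize}
\item
{\it Gate sets.} Suppose $\delta_t(\nu)\le1-\alpha$, with $\alpha>0$ and $t$ as in Theorem~\ref{thm:net}. Since $\delta_t(\nu^{*n})\le\delta_t(\nu)^n$, the products of $\lceil\alpha^{-1}(d^2-1)\log(C/\e)\rceil$ elements of the support of $\nu$ form an $\e$-net. Thus a spectral gap is needed only up to degree $O(d^2/\e)$.

\item
{\it Estimation.} Suppose an algorithm makes $n$ queries, possibly adaptive, to an unknown $U$, to $U^{-1}$ or to $\bar U$, and with probability at least $2/3$ outputs $V$ with $\dist(U,V)\le\e\le\pi/2$. For a Haar random $U$, the density of $V^{-1}U$ is a polynomial of degree at most $2n$ in the matrix entries and their conjugates. So Theorem~\ref{thm:hole} gives $n\ge(1-o(1))\frac{d^2}{4}(\frac\pi\e-1)$. This bound is attained (Remark~\ref{rem:estimation}).

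\item
{\it Other distances.} Theorem~\ref{thm:spectral} says, roughly, that a $t$-design has to contain a matrix with spectral distribution close to $\sigma$ exactly when $4t/d^2$ exceeds the chi-square divergence of $\sigma$ from the uniform distribution. For example, fix $0<a<1/2$. The least $t$ for which every $t$-design contains a matrix with $|\tr U|\ge ad$ is $(1+o(1))a^2d^2/2$. The extremal density here is $1+2a\cos\theta$.
\end{itemize}

We do not determine the best constant $c$ in the bound on $\delta$, or the second-order term of $T(d,\e)$.

\section{Nets}

\subsection{Preliminaries}
We collect some standard facts about $U(d)$ (see \cite{Bump}).

\medskip
\noindent{\bf Representations and polynomials}

The irreducible representations $\pi_\lambda$ are indexed by integer vectors $\lambda=(\lambda_1\ge\dots\ge\lambda_d)$. We write $\chi_\lambda$ for the character, $d_\lambda$ for the dimension, and $|\lambda|=\sum_j|\lambda_j|$.

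Let $Q_s$ be the space of functions on $U(d)$ given by polynomials of total degree at most $s$ in the matrix entries and their conjugates. It is spanned by the matrix coefficients of the $\pi_\lambda$ with $|\lambda|\le s$. Let $P_t$ consist of the functions in $Q_{2t}$ which do not depend on the phase. It is spanned by the matrix coefficients of the $\pi_\lambda$ with $\sum_j\lambda_j=0$ and $|\lambda|\le2t$. These are exactly the irreducible constituents of $U^{\otimes t}\otimes\bar U^{\otimes t}$. Consequently $\delta_t(\nu)$ is nondecreasing in $t$, and $\nu$ is a $t$-design if and only if it agrees with $\mu$ on $P_t$.

The Fourier coefficients of $p\in P_t$ have operator norm at most $\|p\|_1$. Expanding $p=\sum_\lambda d_\lambda\tr(\hat p(\lambda)\pi_\lambda)$, we get
\begin{equation}
\label{eq:approx}
\left|\int p\,d(\nu-\mu)\right|\le\delta_t(\nu)\|p\|_1\sum_\lambda d_\lambda^2=\delta_t(\nu)\|p\|_1\dim P_t.
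\end{equation}

\noindent{\bf Weyl's formulas}

Let $\rho_j=\frac{d+1}2-j$ and $l_j=\lambda_j+\rho_j$. Then $l_1>\dots>l_d$ lie in $\Z'=\Z+\frac{d+1}2$, and $\sum_j|\rho_j|=\lfloor d^2/4\rfloor$. Put
$$
A(\theta)=\det\left(e^{i\rho_j\theta_k}\right),\qquad\mbox{so that}\qquad|A(\theta)|^2=\prod_{j<k}4\sin^2\frac{\theta_j-\theta_k}2.
$$
Let $D_\theta$ be the diagonal matrix with entries $e^{i\theta_j}$. Then
\begin{equation}
\label{eq:weyl}
\int\phi\,d\mu=\frac1{d!\,(2\pi)^d}\int_{U(d)}\int_{(-\pi,\pi)^d}\phi\left(WD_\theta W^{-1}\right)|A(\theta)|^2\,d\theta\,d\mu(W),
\end{equation}
$$
\chi_\lambda(D_\theta)=\frac{\det\left(e^{il_j\theta_k}\right)}{A(\theta)},\qquad d_\lambda=\prod_{j<k}\frac{l_j-l_k}{k-j}.
$$

We will need the estimate
\begin{equation}
\label{eq:dim}
\dim P_t\le\left(C(1+t/d^2)\right)^{d^2-1}.
\end{equation}
To see it, let $S=2t+d^2$. If $|\lambda|\le2t$ then $\sum_j|l_j|\le S$, so the arithmetic mean of the numbers $l_j-l_k$, $j<k$, is at most $2S/d$. The geometric mean of the numbers $k-j$ is at least $e^{-4}d$, because $\sum_{j<k}\log\frac d{k-j}\le d\log\frac{d^d}{d!}\le d^2$. Hence $d_\lambda^2\le(CS/d^2)^{d^2-d}$. The number of $\lambda$ occurring in $P_t$ is at most $(2t+1)^{d-1}\le d^{2d-2}(S/d^2)^{d-1}$, and (\ref{eq:dim}) follows.

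\subsection{The upper bound}
This subsection proves one half of Theorem~\ref{thm:main}, assuming a lemma which is postponed to the next subsection.

\begin{theorem}
\label{thm:net}
Let $0<\e\le\pi$. A $\delta$-approximate $t$-design is an $\e$-net, provided
$$
t\ge\frac{d^2}4\left(\frac\pi\e-1\right)+\frac{Cd^{3/2}\sqrt{\log d}}\e\qquad\mbox{and}\qquad\delta\le(c\e)^{d^2-1}.
$$
\end{theorem}

We work with domains somewhat more general than balls, which will be useful in Section~\ref{sec:spectral}. Let $J_1,\dots,J_m$ be disjoint open intervals in $(-\pi,\pi)$, and let $n_1,\dots,n_m$ be nonnegative integers with sum $d$. Let $\Omega$ be the set of unitaries with exactly $n_i$ eigenangles in $J_i$, for each $i$.

On $J_i=(\alpha_i,\beta_i)$ take the functions $\sin\left(\pi k(\theta-\alpha_i)/|J_i|\right)$, $1\le k\le n_i$. Extend them by zero, and normalize them in $L^2\left((-\pi,\pi),\frac{d\theta}{2\pi}\right)$. Altogether this gives real orthonormal functions $u_1,\dots,u_d$. Let $\kappa_1,\dots,\kappa_d$ be the corresponding frequencies $\pi k/|J_i|$. Define a class function on $U(d)$, almost everywhere, by
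$$
f(D_\theta)=\frac{\det\left(u_j(\theta_k)\right)}{A(\theta)},\qquad\theta\in(-\pi,\pi)^d.
$$
This is the first Dirichlet eigenfunction of $\Omega$, with eigenvalue $\sum_j\kappa_j^2-\sum_j\rho_j^2$. We use only two properties of it.

\begin{enumerate}
\item
$\|f\|_2=1$, and $f$ vanishes outside $\Omega$.
\item
For any $K\ge1$, the $L^2$ distance from $f$ to $Q_{s(K)}$ is at most $\sqrt2/K$, where
$$
s(K)=\sum_j\kappa_j-\frac{d^2}4+K\left(\Big(\sum_j\kappa_j^2\Big)^{1/2}+d^{3/2}\right).
$$
\end{enumerate}

The norm is computed from (\ref{eq:weyl}) and the orthonormality of the $u_j$. Outside $\Omega$, every term in the expansion of the determinant is zero. This gives the first property. The second is Lemma~\ref{lem:degree} below. Together they show that a design meets the positivity set of any low-degree polynomial which is bounded away from zero on $\Omega$.

\begin{proposition}
\label{pro:hit}
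Let $g\in Q_N$ be real, with $|g|\le1$ on $U(d)$ and $g\ge\gamma>0$ on $\Omega$. Suppose that
$$
t\ge s(6/\gamma)+\frac N2\qquad\mbox{and}\qquad\delta_t(\nu)\le\frac{\gamma}{2\dim P_t}.
$$
Then for every $V\in U(d)$ there are $U$ in the support of $\nu$ and a phase $z$ with $g(zV^{-1}U)>0$.
\end{proposition}

\begin{proof}
Let $f_0$ be the orthogonal projection of $f$ on $Q_{s(6/\gamma)}$, and let $p=g\,|f_0|^2$. Then $p\in Q_{2t}$ and $\|p\|_1\le1$. By the two properties of $f$,
$$
\int p\,d\mu\ge\int g\,|f|^2\,d\mu-\left\||f|^2-|f_0|^2\right\|_1\ge\gamma-2\|f-f_0\|_2\ge\gamma-\frac{\sqrt2}3\gamma>\frac\gamma2.
$$
Let $\tilde p(U)$ be the average of $p(zV^{-1}U)$ over $|z|=1$. This is a real function in $P_t$ with the same integral as $p$, and $\|\tilde p\|_1\le1$. By (\ref{eq:approx}), $\int\tilde p\,d\nu>0$. Hence $p(zV^{-1}U)>0$ for some $z$ and some $U$ in the support of $\nu$. At that point $g$ is positive too.
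\end{proof}

For a ball, the polynomial $g$ will be built from a polynomial in one variable.

\begin{lemma}
\label{lem:cutoff}
Let $0<a<\e\le\pi$. There is a trigonometric polynomial $0\le\psi\le1$ of degree at most $C\log d/(\e-a)$, such that $\psi\ge1-\frac1{4d}$ on $[-a,a]$ and $\psi(\theta)\le\frac12$ for $\e\le|\theta|\le\pi$.
\end{lemma}

\begin{proof}
Let $h=(\e-a)/2$, $M=\lceil\pi^2/h\rceil$ and $q=\lceil\log_4(4\pi d)\rceil$. The Jackson kernel
$$
\left(\frac{\sin(M\theta/2)}{M\sin(\theta/2)}\right)^{2q}
$$
has degree $q(M-1)$. It is at least $(2/\pi)^{2q}$ for $|\theta|\le\pi/M$, and at most $(\pi/(M|\theta|))^{2q}$ for $|\theta|\le\pi$. So the fraction of its mass outside $[-h,h]$ is at most
$$
\frac{2h\,(\pi/(Mh))^{2q}}{(2\pi/M)(2/\pi)^{2q}}=\frac\pi2\left(\frac{\pi^2}{2Mh}\right)^{2q-1}\le\pi4^{-q}\le\frac1{4d}.
$$
Normalize the kernel to have mass one, and convolve it with the indicator of the arc $[-a-h,a+h]$.
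\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
Let $\eta=\sqrt{\log d/d}<1$ and $a=\e/(1+\eta)$. Take the single interval $J_1=(-a,a)$. Then $\kappa_j=\pi j/(2a)$, and
$$
s(12)=\frac{\pi d(d+1)}{4a}-\frac{d^2}4+O\left(\frac{d^{3/2}}\e\right)=\frac{d^2}4\left(\frac\pi\e-1\right)+O\left(\frac{\eta d^2}\e\right).
$$
With $\psi$ from Lemma~\ref{lem:cutoff}, put
$$
g(U)=2\prod_{j=1}^d\psi(\theta_j)-1,
$$
where the $\theta_j$ are the eigenangles of $U$. The product is the determinant of a polynomial in $U$ and $U^*$ of degree $\deg\psi$. Hence $g\in Q_N$ with
$$
N=d\deg\psi=O\left(\frac{d\log d}{\eta\e}\right)=O\left(\frac{\eta d^2}\e\right).
$$
We have $|g|\le1$ everywhere and $g\ge1/2$ on $\Omega$. If $g(U)>0$, then all eigenangles of $U$ lie in $(-\e,\e)$.

Let $t_0=\lceil s(12)+N/2\rceil$. If $C$ is large enough, then $t_0\le t$. Since $t_0=O(d^2/\e)$, the bound (\ref{eq:dim}) shows that $\delta_{t_0}(\nu)\le\delta\le1/(4\dim P_{t_0})$ if $c$ is small enough. Proposition~\ref{pro:hit}, with $t_0$ and $\gamma=1/2$, now gives for each $V$ a point $U$ of the design with $\dist(U,V)<\e$.
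\end{proof}

\subsection{The function $f$ is close to a polynomial of low degree}
It remains to prove the second property of $f$.

\begin{lemma}
\label{lem:degree}
For every $K\ge1$,
$$
\sum_{|\lambda|>s(K)}|\langle f,\chi_\lambda\rangle|^2\le\frac2{K^2}.
$$
\end{lemma}

\begin{proof}
Choose $\lambda$ at random, with probability $|\langle f,\chi_\lambda\rangle|^2$. We first bound $|\lambda|$ in terms of
$$
X=\sum_j|l_j|\qquad\mbox{and}\qquad Y=\sum_j\operatorname{sgn}l_j.
$$
Let $n$ be the number of positive $l_j$, and let $z_0\in\{\frac12,1\}$ be the least positive element of $\Z'$. Set $l^0_j=z_0+n-j$. The $l_j$ are strictly decreasing, so $l_j\ge l^0_j>0$ for $j\le n$, and $l_j\le l^0_j\le0$ for $j>n$. Therefore
$$
\sum_j|l_j-l^0_j|=X-\sum_j|l^0_j|.
$$
Next, $l^0_j=\rho_j+b$ with $b=z_0+n-\frac{d+1}2$. For even $d$ we have $b=Y/2$, and for odd $d$ we have $b=Y/2$ or $b=(Y+1)/2$. The sum $\sum_j|\rho_j+b|$ is an even convex function of $b$, so it is at least $\lfloor d^2/4\rfloor$. By the triangle inequality,
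\begin{equation}
\label{eq:degree}
|\lambda|\le\sum_j|l_j-l^0_j|+d|b|\le X-\left\lfloor\frac{d^2}4\right\rfloor+\frac d2\left(|Y|+1\right).
\end{equation}

We now estimate $X$ and $Y$. The functions $e^{il\theta}$, $l\in\Z'$, form an orthonormal basis of $L^2\left((-\pi,\pi),\frac{d\theta}{2\pi}\right)$. Let $\hat u_j(l)$ be the coefficients of $u_j$ in this basis. Since $u_j$ is real, Lipschitz, and zero at $\pm\pi$,
\begin{equation}
\label{eq:energy}
|\hat u_j(-l)|=|\hat u_j(l)|\qquad\mbox{and}\qquad\sum_ll^2|\hat u_j(l)|^2=\|u_j'\|_2^2=\kappa_j^2.
\end{equation}
Weyl's formulas give $\langle f,\chi_\lambda\rangle=\det\left(\hat u_j(l_k)\right)$. Thus $\{l_1,\dots,l_d\}$ is a determinantal random set with the projection kernel $\Pi(l,l')=\sum_j\hat u_j(l)\overline{\hat u_j(l')}$. It contains $l$ with probability $\Pi(l,l)$, and it contains two distinct points $l,l'$ with probability $\Pi(l,l)\Pi(l',l')-|\Pi(l,l')|^2$.

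So, for a real function $w$ of at most linear growth, $\sum_kw(l_k)$ has mean $\sum_{j,l}w(l)|\hat u_j(l)|^2$, and its variance is
$$
\sum_{j,l}w(l)^2|\hat u_j(l)|^2-\sum_{j,k}\Big|\sum_lw(l)\hat u_j(l)\overline{\hat u_k(l)}\Big|^2\le\sum_{j,l}w(l)^2|\hat u_j(l)|^2.
$$
Using (\ref{eq:energy}) and the Cauchy--Schwarz inequality, we obtain
$$
\E X\le\sum_j\kappa_j,\qquad\operatorname{Var}X\le\sum_j\kappa_j^2,\qquad\E Y=0,\qquad\operatorname{Var}Y\le d.
$$
By Chebyshev's inequality, with probability at least $1-2/K^2$ we have both $X\le\sum_j\kappa_j+K(\sum_j\kappa_j^2)^{1/2}$ and $|Y|\le K\sqrt d$. In that case (\ref{eq:degree}) gives $|\lambda|\le s(K)$, since $\frac d2+\frac14\le\frac12d^{3/2}$.
\end{proof}

\begin{remark}
\label{rem:estimation}
The lemma also gives the estimation protocol mentioned in the introduction. Take $J_1=(-\e,\e)$, and project $f$ on $Q_{s(3)}$. At most a $2/7$ fraction of the squared norm of the projection lies outside $B=\{U:\dist(U,I)\le\e\}$. Split the projection according to the value of $\sum_j\lambda_j$. Since $B$ is invariant under phases, the pieces are orthogonal both on $B$ and on its complement. Hence some nonzero piece $h$ satisfies the same bound. All the representations in $h$ occur in one product $U^{\otimes a}\otimes\bar U^{\otimes b}$ with $a+b\le s(3)$. The standard covariant measurement \cite{CDS} uses this product once and returns an estimate whose error has density $|h|^2/\|h\|_2^2$.
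\end{remark}

\section{Holes}
\label{sec:holes}
We turn to designs which miss a ball. Let $B_\e=\{U:\dist(U,I)\le\e\}$.

\begin{theorem}
\label{thm:hole}
Let $0<\e\le\pi$, and let $t$ be an integer with
$$
0\le t\le\frac{d^2}4\left(\frac\pi\e-1\right)-\frac{Cd^{3/2}\sqrt{\log d}}\e.
$$
Then every $p\in Q_{2t}$ satisfies $\int_{B_\e}|p|\,d\mu\le\frac13\|p\|_1$, and there is a $t$-design with no point in $B_\e$.
\end{theorem}

Together with Theorem~\ref{thm:net}, this proves Theorem~\ref{thm:main}. The second assertion follows from the first by duality.

\begin{lemma}
\label{lem:dual}
Let $B\subseteq U(d)$ be a Borel set such that $\int_B|p|\,d\mu\le\frac13\|p\|_1$ for all $p\in P_t$. Then some $t$-design has no point in $B$.
\end{lemma}

\begin{proof}
For real $p\in P_t$ we have $|\int_Bp\,d\mu|\le\frac12\int_{B^c}|p|\,d\mu$. The Hahn--Banach theorem in $L^1(B^c)$ gives a real function $h$ with $|h|\le1/2$, such that $\int_Bp\,d\mu=\int_{B^c}hp\,d\mu$ for all these $p$. Thus $(1+h)1_{B^c}\,d\mu$ is a probability measure which agrees with $\mu$ on $P_t$. The mean of a bounded random vector in a finite-dimensional space is a finite convex combination of its values. So we may replace this measure by one supported on finitely many points of $B^c$.
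\end{proof}

For the first assertion, we show that a polynomial of low degree cannot concentrate on matrices whose eigenvalues are crowded. For $r>0$, and for $U$ with eigenangles $\theta_1,\dots,\theta_d$, let
$$
E_r(U)=\sum_{j<k}\log^+\frac{2r}{|\theta_j-\theta_k|},
$$
where $|\cdot|$ is the distance on the circle and $\log^+=\max(\log,0)$.

\begin{proposition}
\label{pro:jensen}
Let $B$ be a conjugation-invariant Borel set. Suppose that a nonzero $p\in Q_{2t}$ satisfies $\int_B|p|\,d\mu\ge\frac13\|p\|_1$. Then for every $r>0$ there is $U\in B$ with
$$
E_r(U)\le\frac{2r}\pi\left(2t+\frac{d^2}2\right)+\log3.
$$
\end{proposition}

\begin{proof}
Let $\tau=2t+d^2/2$, and let
$$
F(W,\theta)=p\left(WD_\theta W^{-1}\right)\prod_{j<k}4\sin^2\frac{\theta_j-\theta_k}2.
$$
The first factor is a trigonometric polynomial in $\theta$ whose frequencies have $\ell_1$-norm at most $2t$. The product is $|A(\theta)|^2$, whose frequencies have $\ell_1$-norm at most $2\sum_j|\rho_j|\le d^2/2$. Extend both holomorphically to complex $\theta$.

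Fix $v\in\{-1,1\}^d$. Then $z\mapsto F(W,\theta+zv)$ is a trigonometric polynomial of degree at most $\tau$. Any trigonometric polynomial $q$ of degree $n$ satisfies
$$
\int_{-\pi}^\pi|q(x+iy)|\,dx\le e^{n|y|}\int_{-\pi}^\pi|q(x)|\,dx.
$$
Indeed, $e^{\pm inz}q(z)$ is a polynomial in $e^{\pm iz}$, and the mean modulus of a polynomial on a circle about the origin increases with the radius. By translation invariance of the measure on the torus, it follows that
$$
\int|F(W,\theta+zv)|\,d\theta\le e^{\tau|\operatorname{Im}z|}\int|F(W,\theta)|\,d\theta.
$$

Choose $(W,\theta)$ at random, with density proportional to $|F(W,\theta)|\,1_B(D_\theta)$. By the last inequality, formula (\ref{eq:weyl}), and the hypothesis on $p$,
$$
\E\,\frac{|F(W,\theta+zv)|}{|F(W,\theta)|}\le3e^{\tau|\operatorname{Im}z|}.
$$
Use the concavity of the logarithm, and then average over the circle $|z|=r$. The positive part of the logarithm is integrable, so the two averages may be interchanged. We get
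\begin{equation}
\label{eq:mean}
\E\,\frac1{2\pi}\int_0^{2\pi}\log\frac{|F(W,\theta+re^{i\alpha}v)|}{|F(W,\theta)|}\,d\alpha\le\frac{2r\tau}\pi+\log3.
\end{equation}

Almost surely $F(W,\theta)\ne0$. By Jensen's formula, the quantity under the expectation is then the sum of $\log^+(r/|z|)$ over the zeros of $z\mapsto F(W,\theta+zv)$, counted with multiplicity. If $v_j\ne v_k$, the factor of $F$ indexed by $j<k$ has a double zero at a point with $|z|=|\theta_j-\theta_k|/2$. This is the point at which the two eigenvalues collide. So the sum is at least
$$
2\sum_{j<k,\ v_j\ne v_k}\log^+\frac{2r}{|\theta_j-\theta_k|}.
$$
The average of this expression over $v\in\{-1,1\}^d$ is $E_r(D_\theta)$. Hence $\E\,E_r(D_\theta)$ is at most the right hand side of (\ref{eq:mean}). Since $D_\theta\in B$ almost surely, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hole}]
Let $q=\lfloor\sqrt{d\log d}\rfloor$, so that $1\le q<d$, and let $r=\e q/(d-q)$. We bound $E_r$ from below on $B_\e$.

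The eigenangles of $U\in B_\e$ can be represented by real numbers $\theta_1\le\dots\le\theta_d\le\theta_1+2\e$. For each $k$, the $d-k$ differences $\theta_{j+k}-\theta_j$ have sum at most $2\e k$, and each of them is at least the corresponding distance on the circle. The function $x\mapsto\log^+(2r/x)$ is convex and nonincreasing. Therefore
$$
E_r(U)\ge\sum_{k=1}^q(d-k)\log^+\frac{r(d-k)}{\e k}\ge(d-q)\sum_{k=1}^q\log\frac qk\ge(d-q)\left(q-1-\tfrac12\log q\right).
$$
The last step uses $q!\le q^{q+1/2}e^{1-q}$.

Suppose some $p\in Q_{2t}$ has more than a third of its $L^1$ norm in $B_\e$. Comparing the last bound with Proposition~\ref{pro:jensen}, we get
$$
2t+\frac{d^2}2\ge\frac{\pi(d-q)^2}{2\e}\left(1-\frac{3+\log q}q\right)\ge\frac{\pi d^2}{2\e}\left(1-O\left(\sqrt{\frac{\log d}d}\right)\right).
$$
This contradicts the assumption on $t$, if $C$ is large enough. Lemma~\ref{lem:dual} now provides the design.
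\end{proof}

\begin{remark}
The design in Theorem~\ref{thm:hole} can be taken with equal weights. Seymour and Zaslavsky \cite{SZ} proved that, on a path-connected space with a probability measure of full support, the mean of a continuous integrable map to $\mathbb R^n$ equals its average over some finite set. The measure $(1+h)\,d\mu$ of Lemma~\ref{lem:dual} has full support in $B_\e^c$. This set is path-connected, since it is defined by a convex condition on the cyclic gaps between the eigenangles: each gap is less than $2\pi-2\e$.
\end{remark}

\begin{remark}
The condition on $\delta$ in Theorem~\ref{thm:net} is optimal up to the value of $c$, however large $t$ is. Let $\e\le1/4$. On $B_\e$ we have $|A|^2\le(2\e)^{d^2-d}$, and all the eigenangles are within $2\e$ of $\theta_1$. So (\ref{eq:weyl}) gives $\mu(B_\e)\le(2\e)^{d^2-1}$. Condition $\mu$ on $B_\e^c$, and pass to a finitely supported measure as in Lemma~\ref{lem:dual}. The result is not an $\e$-net, although $\delta_t\le\mu(B_\e)/(1-\mu(B_\e))\le2(2\e)^{d^2-1}$.
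\end{remark}

\subsection{General conditions on the spectrum}
\label{sec:spectral}
The two propositions give matching bounds for many sets other than balls. Let $\sigma_U$ be the empirical distribution of the eigenangles of $U$. For a probability measure $\sigma$ on the circle, put
$$
I(\sigma)=\sum_{k\ne0}|\hat\sigma(k)|^2.
$$
This is the chi-square divergence of $\sigma$ from the uniform distribution. If $\sigma$ is uniform on an arc of length $2\e$, then $I(\sigma)=\pi/\e-1$.

Let $\cS$ be a rotation-invariant set of probability measures on the circle. Let $T(d,\cS)$ be the least $t$ such that every $t$-design contains a matrix $U$ with $\sigma_U\in\cS$, or $\infty$ if there is no such $t$. Translates of designs are designs, so this is again a covering property.

\begin{theorem}
\label{thm:spectral}
With respect to the weak topology,
$$
\limsup_{d\to\infty}\frac{T(d,\cS)}{d^2}\le\frac14\inf_{\cS}I\quad\mbox{if $\cS$ is open},
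$$
$$
\liminf_{d\to\infty}\frac{T(d,\cS)}{d^2}\ge\frac14\inf_{\cS}I\quad\mbox{if $\cS$ is closed}.
$$
\end{theorem}

\begin{proof}
First let $\cS$ be open, and take $\sigma\in\cS$ with $I(\sigma)<\infty$. There are $n$ and $0<\gamma\le1/2$, independent of $d$, such that the polynomial
$$
g(U)=2\gamma-\frac1{4n}\sum_{k=1}^n|\hat\sigma_U(k)-\hat\sigma(k)|^2
$$
is positive only when $\sigma_U\in\cS$. We have $g\in Q_{2n}$ and $|g|\le1$.

Divide $(-\pi,\pi)$ into $m$ equal intervals $J_i$, and choose integers $n_i\ge0$ with sum $d$ and with $|n_i-d\sigma(J_i)|\le1$. On the resulting domain $\Omega$ we have $|\hat\sigma_U(k)-\hat\sigma(k)|\le2\pi k/m+m/d$. So we can fix $m$ for which $g\ge\gamma$ on $\Omega$ for all large $d$. By the Cauchy--Schwarz inequality, $m\sum_i\sigma(J_i)^2\le1+I(\sigma)$. Hence, with implied constants depending on $m$,
$$
\sum_j\kappa_j=\frac m4\sum_in_i(n_i+1)\le\frac{d^2}4\left(1+I(\sigma)\right)+O(d),\qquad\sum_j\kappa_j^2=O(d^3).
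$$
Proposition~\ref{pro:hit} gives $T(d,\cS)\le\frac14I(\sigma)d^2+o(d^2)$, as claimed.

Now let $\cS$ be closed, and suppose $T(d,\cS)\le\beta d^2$ for infinitely many $d$. We find $\sigma\in\cS$ with $I(\sigma)\le4\beta$. Fix $0<r\le\pi/2$. By Lemma~\ref{lem:dual} and Proposition~\ref{pro:jensen}, for each of these $d$ there is $U_d$ with $\sigma_{U_d}\in\cS$ and
$$
E_r(U_d)\le\frac r\pi(4\beta+1)d^2+\log3.
$$
Let $\sigma_r\in\cS$ be a weak limit point of the $\sigma_{U_d}$. Truncate the logarithm at a fixed height, so that the diagonal contributes $O(1/d)$. Passing to the limit, and then removing the truncation, gives
$$
\iint\frac1{4r}\log^+\frac{2r}{|x-y|}\,d\sigma_r(x)\,d\sigma_r(y)\le\frac{4\beta+1}{2\pi}.
$$
Let $\Lambda_u(x)=u^{-1}\max(1-|x|/u,0)$. The kernel above is an average of these triangular kernels:
$$
\frac1{4r}\log^+\frac{2r}{|x|}=\frac12\Lambda_{2r}(x)+\frac1{4r}\int_0^{2r}\Lambda_u(x)\,du.
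$$
Therefore, for some $0<u\le2r$,
$$
1+\sum_{k\ne0}\left(\frac{\sin(ku/2)}{ku/2}\right)^2|\hat\sigma_r(k)|^2=2\pi\iint\Lambda_u(x-y)\,d\sigma_r(x)\,d\sigma_r(y)\le4\beta+1.
$$
Let $\sigma\in\cS$ be a limit point of the $\sigma_r$ as $r\to0$. Fatou's lemma gives $I(\sigma)\le4\beta$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BY} Z.~Brakerski and H.~Yuen, {\it On scalable pseudorandom unitaries and the unitary synthesis problem}, arXiv:2605.09957.

\bibitem{Bump} D.~Bump, {\it Lie Groups}, 2nd edition, Springer, 2013.

\bibitem{CDS} G.~Chiribella, G.~M.~D'Ariano and M.~F.~Sacchi, {\it Optimal estimation of group transformations using entanglement}, Phys. Rev. A 72 (2005).

\bibitem{DCEL} C.~Dankert, R.~Cleve, J.~Emerson and E.~Livine, {\it Exact and approximate unitary 2-designs and their application to fidelity estimation}, Phys. Rev. A 80 (2009).

\bibitem{DL} D.~L.~Donoho and B.~F.~Logan, {\it Signal recovery and the large sieve}, SIAM J. Appl. Math. 52 (1992).

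\bibitem{ES} N.~Eidelstein and A.~Samorodnitsky, {\it Lower bounds for designs in symmetric spaces}, arXiv preprint, July 2010.

\bibitem{FL} G.~Fazekas and V.~I.~Levenshtein, {\it On upper bounds for code distance and covering radius of designs in polynomial metric spaces}, J. Combin. Theory Ser. A 70 (1995).

\bibitem{FT} J.~Friedman and J.-P.~Tillich, {\it Generalized Alon--Boppana theorems and error-correcting codes}, SIAM J. Discrete Math. 19 (2005).

\bibitem{GAE} D.~Gross, K.~Audenaert and J.~Eisert, {\it Evenly distributed unitaries: on the structure of unitary designs}, J. Math. Phys. 48 (2007).

\bibitem{HKOT} J.~Haah, R.~Kothari, R.~O'Donnell and E.~Tang, {\it Query-optimal estimation of unitary channels in diamond distance}, FOCS 2023.

\bibitem{HLY} E.~He, Z.~Li and Y.~Yang, {\it Query-optimal unitary channel tomography in diamond distance with parallel access}, arXiv:2609.38145.

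\bibitem{OSH} M.~Oszmaniec, A.~Sawicki and M.~Horodecki, {\it Epsilon-nets, unitary designs, and random quantum circuits}, IEEE Trans. Inform. Theory 68 (2022).

\bibitem{SZ} P.~D.~Seymour and T.~Zaslavsky, {\it Averaging sets: a generalization of mean values and spherical designs}, Adv. Math. 52 (1984).

\bibitem{SRS} O.~S\l owik, O.~Reardon-Smith and A.~Sawicki, {\it Fundamental solutions of the heat equation on unitary groups establish an improved relation between $\epsilon$-nets and approximate unitary $t$-designs}, arXiv preprint, 2025.

\bibitem{T} A.~Tiet\"av\"ainen, {\it An upper bound on the covering radius as a function of the dual distance}, IEEE Trans. Inform. Theory 36 (1990).
\end{thebibliography}

\end{document}
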